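\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uun}{\mathbf{1}}
\newcommand{\et}{\quad\text{and}\quad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Hermite's approximations over the adeles]
{A short proof of Roy's theorem on Hermite's approximations
over the adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

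\subjclass[2020]{Primary 11J13; Secondary 11J61, 11J82, 11H06.}
\keywords{adeles, exponential function, geometry of numbers, Green's
formula, Hermite approximations, Lipschitz extension, residues, volumes.}

\begin{abstract}
Roy proved that Hermite's approximations to the exponentials of distinct
algebraic numbers are close to best possible over the adeles, by estimating
the volumes of certain convex bodies. We give a short proof of his theorem.
Its Archimedean part comes down to one application of Green's formula, and
its ultrametric part to a rearrangement of a list of distances. The
Archimedean exponent is halved in the process.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hermite's proof of the transcendence of $e$ rests on explicit simultaneous
approximations to values of the exponential function \cite{He1873}. Given
distinct elements $\alpha_1,\dots,\alpha_s$ of a number field $K$, his
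construction produces points of $K^s$ which are projectively close to
$(e^{\alpha_1},\dots,e^{\alpha_s})$ at every Archimedean place. These points
also approximate the ratios $e^{\alpha_j-\alpha_i}$ at the ultrametric places
where the latter are defined. For instance, the same rational numbers
approach $e^3$ in $\bR$ and in $\bQ_3$.

Roy \cite[Th\'eor\`eme 2.3]{Roy} showed that little room is left for
improvement once all these places are considered together. He encloses $s$
neighboring approximations, coming from polynomials of degree $N-1$, in an
adelic convex body. He then proves that, at each place, the volume of this
body is given by the determinant of the $s$ points up to a factor which is at
most polynomial in $N$.

The difficulty is to bound the volumes from above, and we know of no proof
other than the original one \cite[\S\S4--10]{Roy}. At an Archimedean place,
that proof joins the roots of a polynomial to its critical points by paths of
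steepest ascent, bounds their lengths with the Cauchy--Crofton formula, shows
with the Jordan curve theorem that they form a tree, and evaluates a
semi-resultant. At an ultrametric place, it builds a rooted forest adapted to
the distances between the $\alpha_i$.

The proof below needs none of these tools. At an Archimedean place, we do not
estimate the integrals which define the convex body. We read the defining
inequalities as a Lipschitz condition, so that a point of the body extends to
a function on the whole complex plane. Green's formula applied to this
function then bounds $s$ linear forms whose determinant is found by comparing
degrees. This replaces Roy's factor $N^{2s-2}$ by $N^{s-1}$. At an
ultrametric place, we take the $\alpha_i$ in any order and compare each of
them with its nearest predecessor.

Several ingredients are borrowed. Our linear forms are variants of Hermite's
approximations of type I \cite{He1893}, whose duality with those of
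\cite{He1873} was discovered by Mahler \cite{Ma1932,Ma1968}. The extension
formula is that of McShane \cite{McS1934}. Passing from curves to an area
integral is a familiar device, which Fryntov and Nazarov \cite{FN2009} used
for example to bound the length of lemniscates. From \cite{Roy} we keep the
easy lower bounds, the deduction of Corollary~\ref{res:cor}, and the idea of
retaining a triangular subsystem of the ultrametric inequalities.
Section~\ref{sec:estultra} is a condensed variant of \cite[\S3]{Roy}.
However, no result of that paper is assumed.

Throughout, we write $\bN=\{0,1,2,\dots\}$ and $\bN_+=\{1,2,\dots\}$.

\section{Statement of the main result}
\label{sec:result}

Fix a number field $K$ of degree $d$ and an integer $s\ge1$. For a place $v$
of $K$, we normalize $|\ |_v$ so that it extends the usual absolute value of
$\bQ$ (if $v\mid\infty$) or its $p$-adic absolute value (if $v\mid p$). The
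completion $K_v$ has local degree $d_v$. It carries the Haar measure $\mu_v$
which is Lebesgue measure if $v\mid\infty$, and which gives mass $1$ to the
ring of integers $\cO_v$ otherwise. We keep the name $\mu_v$ for the product
measure on $K_v^s$.

A linear map $T$ of $K_v^s$ multiplies volumes by $|\det T|_v^{d_v}$.
Consequently, if $L_1,\dots,L_s$ are independent linear forms on $K_v^s$ and
if $|L_j|_v\le b_j$ for each $j$ on a measurable set $\cB$, then
\begin{equation}
 \label{res:eq:box}
 \mu_v(\cB)^{1/d_v}\le
 \frac{\kappa_v^s\,b_1\cdots b_s}{|\det(L_1,\dots,L_s)|_v},
\end{equation}
where $\kappa_v=2$ if $v\mid\infty$ and $\kappa_v=1$ otherwise.

\subsection{Minima of adelic convex bodies}
Consider a product $\cC=\prod_v\cC_v$ of compact neighborhoods $\cC_v$ of $0$
in $K_v^s$. It is called an \emph{adelic convex body} if its Archimedean
components are convex and stable under scalars of absolute value $1$, while
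the others are $\cO_v$-modules, almost all equal to $\cO_v^s$. Its volume is
$\mu(\cC)=\prod_v\mu_v(\cC_v)$. Its minimum $\lambda_i(\cC)$ is the least
factor by which the Archimedean components must be dilated for the product to
contain $i$ linearly independent points of $K^s$. The following half of the
adelic Minkowski theorem \cite[Theorem~6]{Mc1971}, \cite[Theorem~6]{BV1983}
is used only for Corollary~\ref{res:cor}.

\begin{theorem}[McFeat, Bombieri and Vaaler]
\label{res:thm:MBV}
Every adelic convex body $\cC$ of $K^s$ satisfies
$\lambda_1(\cC)\cdots\lambda_s(\cC)\,\mu(\cC)^{1/d}\ge 1/s!$.
\end{theorem}

\subsection{Hermite's approximations}
Fix distinct $\alpha_1,\dots,\alpha_s\in K$. To a polynomial $F$, we attach
\[
 F^*=F+F'+F''+\cdots
 \et
 \ua(F)=\big(F^*(\alpha_1),\dots,F^*(\alpha_s)\big).
\]
The polynomial $F^*$ has the same leading term as $F$, and it satisfies
\begin{equation}
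 \label{res:eq:diff}
 \big(F^*(z)e^{-z}\big)'=-F(z)e^{-z}.
\end{equation}
For $\un=(n_1,\dots,n_s)\in\bN^s$, \emph{Hermite's approximation of order
$\un$} is
\[
 \ua_\un=\ua(f_\un)\in K^s,
 \quad\text{where}\quad
 f_\un(z)=(z-\alpha_1)^{n_1}\cdots(z-\alpha_s)^{n_s}.
\]
Let $\ue_1,\dots,\ue_s$ be the standard basis of $\bZ^s$, and let $\uun$ be
its sum. The next formula comes from \cite[\S8]{Ma1932}. We reprove it in a
few lines in Appendix~\ref{sec:rel}.

\begin{theorem}[Mahler]
\label{res:thm:Mahler}
For each $\un\in\bN_+^s$, we have
\[
 \Delta_\un:=\det(\ua_{\un-\ue_1},\dots,\ua_{\un-\ue_s})
 =\prod_{k=1}^s\Big((n_k-1)!\prod_{j\neq k}(\alpha_j-\alpha_k)^{n_k}\Big)
 \neq0.
\]
\end{theorem}

\subsection{The main result}
\label{subsec:main}
Let $E$ consist of the Archimedean places of $K$ and of the finitely many
other places $v$ at which some difference $\alpha_i-\alpha_j$ with $i\neq j$
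is not a unit. For $\un\in\bN_+^s$ with sum $N=n_1+\cdots+n_s$, Roy's convex
body is $\cC_\un=\prod_v\cC_{\un,v}$, where $\cC_{\un,v}$ is cut out in
$K_v^s$ by the following conditions on $\ux=(x_1,\dots,x_s)$.
\begin{itemize}
\item[(i)] For $v\mid\infty$, identify $K$ with a subfield of $\bC$ through
an embedding which induces $v$, and put
$R_v=\max_{i,j}|\alpha_i-\alpha_j|_v$. The conditions are
$|x_i|_v\le e^{R_v}(N-1)!$ for all $i$ and, for all $i\neq j$,
\begin{equation}
 \label{res:eq:arch}
 |x_ie^{\alpha_j-\alpha_i}-x_j|_v
 \le\max_{1\le k\le s}
 \Big|\int_{\alpha_i}^{\alpha_j}f_{\un-\ue_k}(z)e^{\alpha_j-z}\,dz\Big|.
\end{equation}
\item[(ii)] For $v\in E$ with $v\mid p$, put $\delta=p^{-1/(p-1)}$. The
conditions are
\begin{align}
 \label{res:eq:ultra1}
 |x_i|_v&\le p^3N\prod_{k=1}^s\max\{|\alpha_i-\alpha_k|_v,\delta\}^{n_k},\\
 \label{res:eq:ultra2}
 |x_ie^{\alpha_j-\alpha_i}-x_j|_v&\le p^3N\prod_{k=1}^s
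   \max\{|\alpha_i-\alpha_k|_v,|\alpha_j-\alpha_k|_v\}^{n_k},
\end{align}
the first for all $i$, and the second whenever
$0<|\alpha_i-\alpha_j|_v<\delta$.
\smallskip
\item[(iii)] For $v\notin E$, the conditions are $|x_i|_v\le|(n_i-1)!|_v$
for all $i$.
\end{itemize}

\begin{theorem}
\label{res:main}
For each $\un\in\bN_+^s$, the points $\ua_{\un-\ue_1},\dots,\ua_{\un-\ue_s}$
lie in $\cC_\un$, and the following estimates hold.
\begin{itemize}
\item[(i)] For $v\mid\infty$, there is a constant $c_v>0$, depending only on
$v$ and $\alpha_1,\dots,\alpha_s$, such that
\[
 (s!)^{-1}|\Delta_\un|_v\le\mu_v(\cC_{\un,v})^{1/d_v}
 \le c_vN^{s-1}|\Delta_\un|_v.
\]
\item[(ii)] For $v\in E$ with $v\mid p$, we have
\[
 |\Delta_\un|_v\le\mu_v(\cC_{\un,v})^{1/d_v}\le(p^3N)^s|\Delta_\un|_v.
\]
\item[(iii)] For $v\notin E$, we have
$\mu_v(\cC_{\un,v})^{1/d_v}=|\Delta_\un|_v$.
\end{itemize}
\end{theorem}

This is \cite[Th\'eor\`eme 2.3]{Roy}, with $N^{s-1}$ instead of $N^{2s-2}$ in
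(i). An admissible $c_v$, which we have not tried to make small, appears in
Theorem~\ref{volarch:thm}.

We first dispose of the easy assertions. Part (iii) follows from
Theorem~\ref{res:thm:Mahler}, both sides being equal to
$\prod_i|(n_i-1)!|_v$. Next, let $v\mid\infty$ and let $F=f_{\un-\ue_\ell}$
for some $\ell$. Integrating \eqref{res:eq:diff} gives
\begin{gather*}
 F^*(\alpha_i)e^{\alpha_j-\alpha_i}-F^*(\alpha_j)
  =\int_{\alpha_i}^{\alpha_j}F(z)e^{\alpha_j-z}\,dz,\\
 |F^*(\alpha_i)|=\Big|\int_0^\infty F(\alpha_i+t)e^{-t}dt\Big|
  \le\int_0^\infty(t+R_v)^{N-1}e^{-t}dt\le e^{R_v}(N-1)!,
\end{gather*}
so that $\ua_{\un-\ue_\ell}\in\cC_{\un,v}$. The same inclusion for
$v\nmid\infty$ is Theorem~\ref{estultra:thm} below.

The lower bounds follow from these inclusions. Indeed, the linear map
$(t_1,\dots,t_s)\mapsto\sum_\ell t_\ell\ua_{\un-\ue_\ell}$ has determinant
$\Delta_\un$. If $v\nmid\infty$, it sends $\cO_v^s$ into $\cC_{\un,v}$. If
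$v\mid\infty$, it sends into $\cC_{\un,v}$ the ball
$\sum_\ell|t_\ell|\le1$, whose volume is $2^s/s!$ in $\bR^s$ and
$(2\pi)^s/(2s)!$ in $\bC^s$, hence at least $(s!)^{-d_v}$.

Before turning to the upper bounds, we record their effect on the minima. The
exponent $g$ is smaller by $s-1$ than in \cite[Corollaire 2.4]{Roy}.

\begin{cor}
\label{res:cor}
There is a constant $c>0$, independent of $\un$, such that
\[
 cN^{-g}\le\lambda_1(\cC_\un)\le\cdots\le\lambda_s(\cC_\un)\le1,
 \quad\text{where}\quad g=-1+s\sum_{v\in E}\frac{d_v}{d}.
\]
\end{cor}

\begin{proof}
We have $\lambda_s(\cC_\un)\le1$ because $\Delta_\un\neq0$. The local upper
bounds, the product formula for $\Delta_\un$ and the equality
$\sum_{v\mid\infty}d_v=d$ give $\mu(\cC_\un)^{1/d}\le c_1N^g$ with $c_1$
independent of $\un$. Theorem~\ref{res:thm:MBV} then yields
$\lambda_1(\cC_\un)\ge(s!\,c_1N^g)^{-1}$.
\end{proof}

The rest of the paper runs as follows. Section~\ref{sec:estultra} checks the
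inclusions at the ultrametric places. Section~\ref{sec:residues}, which
contains the main idea, bounds certain sums of residues. These sums define
$s$ linear forms, whose determinant is computed in Section~\ref{sec:det}. The
upper bound in (i) is deduced in Section~\ref{sec:volarch}, and the one in
(ii) is proved in Section~\ref{sec:volultra}.

\section{Ultrametric estimates}
\label{sec:estultra}

Fix $\un\in\bN_+^s$ and a place $v\mid p$, and put $\delta=p^{-1/(p-1)}$, so
that $1/p\le\delta<1$. Legendre's formula reads $|m!|_v=\delta^{m-D}$, where
$D$ is the sum of the digits of $m$ in base $p$. If $m<N$, then
$D\le(p-1)(1+\log_pN)$. Hence
\begin{equation}
 \label{estultra:eq:fact}
 |m!|_v\ge\delta^m\quad(m\ge0)
 \et
 |m!|_v\le pN\delta^m\quad(0\le m<N).
\end{equation}
For $t>0$ and $1\le i\le s$, define
\[
 M_i(t)=\prod_{k=1}^s\max\{|\alpha_i-\alpha_k|_v,t\}^{n_k}.
\]
The product in \eqref{res:eq:ultra1} is $M_i(\delta)$. Since the two longest
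sides of an ultrametric triangle are equal, the product in
\eqref{res:eq:ultra2} is $M_i(\rho)=M_j(\rho)$, where
$\rho=|\alpha_i-\alpha_j|_v$.

\begin{theorem}
\label{estultra:thm}
We have $\ua_{\un-\ue_\ell}\in\cC_{\un,v}$ for $\ell=1,\dots,s$.
\end{theorem}

\begin{proof}
Put $F=f_{\un-\ue_\ell}$, fix $i$, and write
$F(\alpha_i+z)=\sum_{m<N}b_mz^m$. Then
\[
 F^*(\alpha_i+z)=\sum_{m<N}m!\,b_m\sum_{k=0}^m\frac{z^k}{k!}
 \et
 F^*(\alpha_i)=\sum_{m<N}m!\,b_m.
\]
If $v\notin E$, the $b_m$ lie in $\cO_v$ and vanish for $m<n_i-1$. So
$|F^*(\alpha_i)|_v\le|(n_i-1)!|_v$, as required.

Suppose that $v\in E$. Expanding the product of the linear factors of
$F(\alpha_i+z)$, we find, for each $t>0$,
\[
 |b_m|_v\,t^m\le\frac{M_i(t)}{\max\{|\alpha_i-\alpha_\ell|_v,t\}}
 \le\frac{M_i(t)}{t}.
\]
Together with \eqref{estultra:eq:fact}, this gives
\begin{equation}
 \label{estultra:eq:b}
 |m!\,b_m|_v\,(t/\delta)^{m+1}\le p^2NM_i(t).
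\end{equation}
Taking $t=\delta$, we see that $\ua(F)$ satisfies \eqref{res:eq:ultra1}. If
$z=\alpha_j-\alpha_i$ has absolute value $\rho\in(0,\delta)$, then
\[
 F^*(\alpha_i)e^{z}-F^*(\alpha_j)=\sum_{m<N}m!\,b_m\sum_{k>m}\frac{z^k}{k!}.
\]
By \eqref{estultra:eq:fact}, the inner sum has absolute value at most
$(\rho/\delta)^{m+1}$. So \eqref{estultra:eq:b} with $t=\rho$ shows that
$\ua(F)$ satisfies \eqref{res:eq:ultra2}.
\end{proof}

\section{Sums of residues}
\label{sec:residues}

In this section and the next, $\alpha_1,\dots,\alpha_s$ are distinct complex
numbers of modulus at most $R$, with $\alpha_1=0$. We fix $\un\in\bN_+^s$
with sum $N$, and set
\[
 f=f_\un,\qquad r=2R+1,\qquad c_0=6s\,r^{s+1}e^{2r}.
\]
We equip $\bC^s$ with the maximum norm $\|\ \|$, and define
\[
 \Phi(z)=\Big(\int_0^zf_{\un-\ue_k}(w)e^{-w}\,dw\Big)_{1\le k\le s}
 \et
 \varphi_j(z)=\frac{z^je^z}{f(z)}\quad(0\le j<s).
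\]
The argument hinges on the fact that $f$ cancels in the product
\begin{equation}
 \label{residues:eq:cancel}
 |\varphi_j(z)|\,\|\Phi'(z)\|=\max_{1\le k\le s}\frac{|z|^j}{|z-\alpha_k|},
\end{equation}
leaving a locally integrable function which does not depend on $\un$.

\begin{theorem}
\label{residues:thm}
Let $y_1,\dots,y_s$ be complex numbers with $y_1=0$ and
\[
 |y_i-y_k|\le\|\Phi(\alpha_i)-\Phi(\alpha_k)\|\qquad(1\le i,k\le s).
\]
Then $\big|\sum_{i=1}^sy_i\Res_{\alpha_i}\varphi_j\big|\le c_0$ for
$j=0,\dots,s-1$.
\end{theorem}

\begin{proof}
The hypotheses pass to the real and imaginary parts of the $y_i$. So it is
enough to obtain the bound $c_0/2$ when the $y_i$ are real. Define
$u\colon\bC\to\bR$ by McShane's formula
\[
 u(z)=\min_{1\le i\le s}\big(y_i+\|\Phi(z)-\Phi(\alpha_i)\|\big).
\]
The hypothesis gives $u(\alpha_i)=y_i$ for each $i$, and the triangle
inequality gives
\begin{equation}
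 \label{residues:eq:lip}
 |u(z)-u(w)|\le\|\Phi(z)-\Phi(w)\|\qquad(z,w\in\bC).
\end{equation}
Thus $u$ is locally Lipschitz, with $|\nabla u|\le\|\Phi'\|$ almost
everywhere.

Let $\Omega$ be the disk $|z|\le r$ with the disks $|z-\alpha_i|<\epsilon$
removed, for a small $\epsilon>0$. As $\varphi_j$ is holomorphic near
$\Omega$, Green's formula reads
\[
 \int_{\partial\Omega}u\varphi_j\,dz
 =\iint_\Omega\big(\sqrt{-1}\,\partial_1u-\partial_2u\big)\varphi_j\,dA,
\]
where $\partial_1,\partial_2$ are the real partial derivatives and $dA$ is
the element of area. (The formula is valid for locally Lipschitz $u$: the
mollifications of $u$ tend to $u$ uniformly on $\Omega$, and their gradients
tend to $\nabla u$ in $L^1(\Omega)$.) By \eqref{residues:eq:cancel}, we
deduce that
\begin{equation}
 \label{residues:eq:green}
 \Big|\int_{\partial\Omega}u\varphi_j\,dz\Big|
 \le r^{s-1}\sum_{k=1}^s\iint_{|z-\alpha_k|\le2r}\frac{dA}{|z-\alpha_k|}
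 =4\pi sr^s.
\end{equation}

Consider first the outer circle. If $|z|=r$ and if $w$ lies on the segment
$[0,z]$, then, for each $i$, we have $|z-\alpha_i|\ge R+1$ and, by convexity,
\[
 |w-\alpha_i|\le\max\{|\alpha_i|,|z-\alpha_i|\}=|z-\alpha_i|.
\]
Hence $|f_{\un-\ue_k}(w)|\le|f(z)|$ for each $k$. Since $u(0)=0$, it follows
from \eqref{residues:eq:lip} that $|u(z)|\le\|\Phi(z)\|\le re^r|f(z)|$. So
the integral of $u\varphi_j$ along this circle has modulus at most
$2\pi r^{s+1}e^{2r}$.

Consider now the circle around $\alpha_i$. Each coordinate of $\Phi'$
vanishes to order at least $n_i-1$ at $\alpha_i$, so
\eqref{residues:eq:lip} gives $u(z)-y_i=O(|z-\alpha_i|^{n_i})$. Thus
$(u-y_i)\varphi_j$ is bounded near $\alpha_i$. As $\epsilon\to0$, the
clockwise integral of $u\varphi_j$ along this circle therefore tends to
$-2\pi\sqrt{-1}\,y_i\Res_{\alpha_i}\varphi_j$. In the limit,
\eqref{residues:eq:green} yields
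\[
 \Big|\sum_{i=1}^sy_i\Res_{\alpha_i}\varphi_j\Big|
 \le2sr^s+r^{s+1}e^{2r}\le\frac{c_0}{2}.\qedhere
\]
\end{proof}

We also need the plain sums $S_j=\sum_{i=1}^s\Res_{\alpha_i}\varphi_j$.

\begin{lemma}
\label{residues:lemma}
For $j=0,\dots,s-1$, we have $(N-1)!\,|S_j|\le e^R(rN)^j$.
\end{lemma}

\begin{proof}
For $|z|>R$, write $1/f(z)=\sum_{m\ge0}b_mz^{-N-m}$. Comparison with
$(z-R)^{-N}$ shows that $|b_m|\le\binom{N-1+m}{m}R^m$. The number $S_j$ is
the coefficient of $1/z$ in the expansion of $\varphi_j$ on $|z|>R$, namely
$\sum_mb_m/(N-1+m-j)!$. Therefore
\[
 (N-1)!\,|S_j|\le\sum_{m\ge0}\frac{(N-1+m)!}{(N-1+m-j)!}\,\frac{R^m}{m!}
 =\frac{d^j}{dt^j}\big(t^{N-1}e^{Rt}\big)\Big|_{t=1}.
\]
By Leibniz's rule, this is at most $e^R(N-1+R)^j\le e^R(rN)^j$.
\end{proof}

\section{A determinant computation}
\label{sec:det}

Keeping the same notation, we introduce the linear forms
\[
 L_j(\ux)=\sum_{i=1}^sx_ie^{-\alpha_i}\Res_{\alpha_i}\varphi_j
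 \qquad(0\le j<s).
\]
Their coefficients lie in $\bQ(\alpha_1,\dots,\alpha_s)$, as do all Laurent
coefficients of $z^je^{z-\alpha_i}/f(z)$ at $\alpha_i$. The next statement is
the part of Mahler's duality that we need.

\begin{proposition}
\label{det:prop}
We have $|\det(L_0,\dots,L_{s-1})|\,|\Delta_\un|=V$, where
$V=\prod_{i<k}|\alpha_i-\alpha_k|$.
\end{proposition}

\begin{proof}
Put $h=f_{\un-\uun}$. Let $q$ be a polynomial of degree less than $s$, and
let $P=(qh)^*$. By \eqref{res:eq:diff}, the function
$P(z)e^{-z}-P(\alpha_i)e^{-\alpha_i}$ vanishes to order at least $n_i$ at
$\alpha_i$, so its product with $\varphi_j$ has no pole there. Hence
\[
 L_j(\ua(qh))=\sum_{i=1}^s\Res_{\alpha_i}\frac{z^jP(z)}{f(z)},
\]
which is the coefficient of $z^{-j-1}$ in the expansion of $P/f$ at infinity.
If $q=z^{s-1-m}$ with $0\le m<s$, then $P$ is monic of degree $N-1-m$, so this
coefficient is $0$ for $j<m$ and $1$ for $j=m$. Thus the linear map
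$q\mapsto(L_j(\ua(qh)))_{0\le j<s}$ has determinant $\pm1$ in the basis of
monomials.

Apply this map to the polynomials $q_k=f_{\uun-\ue_k}$, for which
$\ua(q_kh)=\ua_{\un-\ue_k}$. We obtain
$\det(L_0,\dots,L_{s-1})\Delta_\un=\pm\det Q$, where $Q$ is the matrix of
coefficients of $q_1,\dots,q_s$. Finally, the product of $Q$ with the
Vandermonde matrix of the $\alpha_i$ is the diagonal matrix
$(q_k(\alpha_i))$, whose determinant has modulus $V^2$. So $|\det Q|=V$.
\end{proof}

\section{Volume of the Archimedean components}
\label{sec:volarch}

The two preceding sections combine to finish the proof of
Theorem~\ref{res:main}~(i).

\begin{theorem}
\label{volarch:thm}
Let $v\mid\infty$ and let $r=2R_v+1$. For each $\un\in\bN_+^s$, we have
\[
 \mu_v(\cC_{\un,v})^{1/d_v}\le c_vN^{s-1}|\Delta_\un|_v,
 \quad\text{where}\quad
 c_v=\frac{(24s\,r^{s+1}e^{2r})^s}{\prod_{i<k}|\alpha_i-\alpha_k|_v}.
\]
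\end{theorem}

\begin{proof}
View $K_v$ inside $\bC$. A common translation of the $\alpha_i$ changes
neither $\cC_{\un,v}$ nor $\Delta_\un$. So we may assume that $\alpha_1=0$,
and use the above notation with $R=R_v$. The forms $L_j$ are defined over
$K$ and are independent. Hence the numbers
$S_j=L_j(e^{\alpha_1},\dots,e^{\alpha_s})$ lie in $K_v$ and are not all zero.
Choose $m$ with $|S_m|$ maximal.

Let $\ux\in\cC_{\un,v}$. Dividing \eqref{res:eq:arch} by $|e^{\alpha_j}|$, we
see that the numbers $y_i=x_ie^{-\alpha_i}-x_1$ satisfy the hypotheses of
Theorem~\ref{residues:thm}. Moreover $|x_1|\le e^R(N-1)!$. That theorem and
Lemma~\ref{residues:lemma} therefore give, for each $j$,
\[
 |L_j(\ux)-x_1S_j|\le c_0
 \et
 |x_1S_j|\le e^{2R}(rN)^{s-1}\le c_0N^{s-1}.
\]
It follows that
\[
 |L_m(\ux)|\le2c_0N^{s-1}
 \et
 \Big|L_j(\ux)-\frac{S_j}{S_m}L_m(\ux)\Big|\le2c_0\quad(j\neq m).
\]
These $s$ linear forms have the same determinant as $L_0,\dots,L_{s-1}$. By
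\eqref{res:eq:box} and Proposition~\ref{det:prop}, we conclude that
$\mu_v(\cC_{\un,v})^{1/d_v}\le(4c_0)^sN^{s-1}|\Delta_\un|/V$.
\end{proof}

\section{Volume of the ultrametric components}
\label{sec:volultra}

Only the upper bound in Theorem~\ref{res:main}~(ii) is left. Let $v\in E$
with $v\mid p$, and let $\delta$ and $M_j$ be as in
Section~\ref{sec:estultra}. Put $\rho_1=\delta$ and
\[
 \rho_j=\min\{\delta,|\alpha_j-\alpha_1|_v,\dots,|\alpha_j-\alpha_{j-1}|_v\}
 \qquad(2\le j\le s).
\]

\begin{lemma}
\label{volultra:lemma}
For $k=1,\dots,s$, we have
\[
 \prod_{j=1}^s\max\{|\alpha_j-\alpha_k|_v,\rho_j\}
 \le\delta\prod_{j\neq k}|\alpha_j-\alpha_k|_v.
\]
\end{lemma}

\begin{proof}
Put $t_j=|\alpha_j-\alpha_k|_v$. Starting from $m_1=\delta$, define
\[
 T_j=\max\{m_j,t_j\}\et m_{j+1}=\min\{m_j,t_j\}\qquad(1\le j\le s).
\]
Each pair $(T_j,m_{j+1})$ is a rearrangement of $(m_j,t_j)$. So
$(T_1,\dots,T_s,m_{s+1})$ is a rearrangement of $(\delta,t_1,\dots,t_s)$.
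Deleting $m_{s+1}=0$ from the first list and $t_k=0$ from the second, we get
$T_1\cdots T_s=\delta\prod_{j\neq k}t_j$.

Now $\rho_j\le\delta$, and $\rho_j\le\max\{t_i,t_j\}$ for each $i<j$ by the
ultrametric inequality. As $m_j$ is one of $\delta,t_1,\dots,t_{j-1}$, this
gives $\max\{t_j,\rho_j\}\le T_j$, and the lemma follows.
\end{proof}

\begin{theorem}
For each $\un\in\bN_+^s$, we have
$\mu_v(\cC_{\un,v})^{1/d_v}\le(p^3N)^s|\Delta_\un|_v$.
\end{theorem}

\begin{proof}
We select one linear form for each $j$. If $\rho_j=\delta$, we take $x_j$.
Otherwise, we choose $i<j$ with $|\alpha_j-\alpha_i|_v=\rho_j$ and take
$x_j-x_ie^{\alpha_j-\alpha_i}$. By \eqref{res:eq:ultra1} or
\eqref{res:eq:ultra2}, this form is bounded by $p^3NM_j(\rho_j)$ on
$\cC_{\un,v}$. The $s$ selected forms make up a triangular system of
determinant $1$. So \eqref{res:eq:box} and Lemma~\ref{volultra:lemma} give
\[
 \mu_v(\cC_{\un,v})^{1/d_v}
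 \le(p^3N)^s\prod_{j=1}^sM_j(\rho_j)
 \le(p^3N)^s\prod_{k=1}^s
    \Big(\delta\prod_{j\neq k}|\alpha_j-\alpha_k|_v\Big)^{n_k}.
\]
Since $\delta^{n_k}\le|(n_k-1)!|_v$ by \eqref{estultra:eq:fact},
Theorem~\ref{res:thm:Mahler} shows that the product over $k$ is at most
$|\Delta_\un|_v$.
\end{proof}

\appendix
\section{Recurrence relations}
\label{sec:rel}

We derive Mahler's formula from recurrence relations which go back to Hermite
\cite{He1873}, in the form given to them in \cite[Appendice A]{Roy}.

\begin{proof}[Proof of Theorem~\ref{res:thm:Mahler}]
On polynomials of degree less than $s$, the map $F\mapsto F^*$ has
determinant $1$. Hence
\[
 \Delta_\uun=\det\big(f_{\uun-\ue_k}(\alpha_j)\big)_{j,k}
 =\prod_{k=1}^s\prod_{j\neq k}(\alpha_j-\alpha_k),
\]
which is the formula for $\un=\uun$. Now let $\un\in\bN_+^s$ and
$1\le\ell\le s$. We have $f_\un^*=f_\un+\sum_kn_kf_{\un-\ue_k}^*$, where
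$f_\un$ vanishes at each $\alpha_i$. We also have
$f_{\un+\ue_\ell-\ue_k}=f_\un+(\alpha_k-\alpha_\ell)f_{\un-\ue_k}$ for each
$k$. Therefore
\[
 \ua_\un=\sum_{k=1}^sn_k\ua_{\un-\ue_k}
 \et
 \ua_{\un+\ue_\ell-\ue_k}=\ua_\un+(\alpha_k-\alpha_\ell)\ua_{\un-\ue_k}.
\]
In the determinant $\Delta_{\un+\ue_\ell}$, subtract the $\ell$-th vector
$\ua_\un$ from the others, and then expand $\ua_\un$ by the first relation.
This gives
\[
 \Delta_{\un+\ue_\ell}
 =n_\ell\,\Delta_\un\prod_{k\neq\ell}(\alpha_k-\alpha_\ell),
\]
and the formula follows by induction on $N$.
\end{proof}

\end{document}
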